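\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\O{{\mathcal O}}
\def\N{{\mathcal N}}
\def\End{\operatorname{End}}
\def\Sym{\operatorname{Sym}}
\def\SL{\operatorname{SL}}

\begin{document}
\title{K3 surfaces, rational curves, and weak approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on the Kummer surface of an ordinary curve of genus two over
$\overline{\F}_p$, $p$ odd, there is a rational curve with any prescribed
finite set of jets. Thus these K3 surfaces, which are not uniruled, satisfy
weak approximation over $\overline{\F}_p(t)$. We deduce that the rational
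curves on a Kummer surface over a number field are dense in its $\C_p$-points
at every odd prime of good ordinary reduction. In particular, Bogomolov's
conjecture holds for such a surface up to an arbitrarily small $p$-adic error.
We also treat several primes at once, and show by an explicit example that the
analogous statement for an open K3 surface is false.
\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Bogomolov, dating from 1981 and recorded in \cite{BT1},
predicts that rational curves account for all the algebraic points of a K3
surface:

\begin{conjecture}\label{bogomolov}
If $X$ is a K3 surface over $\overline{\F}_p$ or over $\overline{\Q}$, then a
rational curve passes through each closed point of $X$.
\end{conjecture}

Bogomolov and Tschinkel \cite{BT1} proved this for Kummer surfaces over
$\overline{\F}_p$. Over $\overline{\Q}$ it is expected to fail, and Baragar
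and McKinnon \cite{BM} proposed a route to a counterexample. A standard way to
find an algebraic point outside countably many subvarieties is to find a
$p$-adic ball that misses them all. This works for Noether--Lefschetz loci,
which are $p$-adically nowhere dense \cite{MP} even when they are dense over
$\C$. We show here that rational curves behave in the opposite way, and that
Conjecture~\ref{bogomolov} is $p$-adically true for Kummer surfaces at
ordinary primes.

The main theorem (Theorem~\ref{main}) concerns the Kummer surface of an
ordinary curve of genus two over $\overline{\F}_p$. It says that a rational
curve can be made to follow finitely many given formal arcs, however singular,
to any given order. The theorem of \cite{BT1} is the case of order zero.
Equivalently, the surface satisfies weak approximation over
$\overline{\F}_p(t)$. This property is familiar for rationally connected
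varieties, where it is proved by deforming curves \cite{HT}. Our surfaces are
not uniruled, so their rational curves are rigid, and we know of no earlier
example of this kind. For supersingular K3 surfaces, by contrast, Valloni has
found obstructions to weak approximation (see \cite{Va} and the work quoted
there).

In section~\ref{numberfields} we pass to characteristic zero. If an abelian
surface has good ordinary reduction at an odd prime, then the rational curves
on its Kummer surface $X$ are dense in $X(\C_p)$ (Theorem~\ref{padic}). For
any Kummer surface over a large enough number field, this covers a set of
primes of density one. Under a further mild condition on the primes, we prove
Conjecture~\ref{bogomolov} modulo any ideal composed of them, with curves
defined over a fixed number field (Theorem~\ref{congruence}). The closest
earlier results are the density of rational curves on a very general complex
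K3 surface \cite{CL}, and the density of $X(\Q)$ in $X(\Q_p)$ for certain
Kummer surfaces of squares of elliptic curves \cite{Pa}, \cite{KNS}. The new
difficulty over $\C_p$ comes from highly ramified points, which modulo $p$
look like arbitrary arcs.

We do not decide Conjecture~\ref{bogomolov} itself, and we prove nothing at
primes of bad or non-ordinary reduction. In section~\ref{example} we show that
a congruence does disprove the analogue of the conjecture for an affine cubic
surface.

\section{Main Theorem}\label{maintheorem}

Throughout this section $p$ is odd and $k=\overline{\F}_p$. We begin with some
terminology.

An arc on a smooth surface $X$ is a point of $X(k[[s]])$. Arcs carry the
$s$-adic topology. The multiplicity of a nonconstant arc is the least order in
$s$ of a function vanishing at its centre. A curvilinear subscheme of length
$n$ is a closed subscheme isomorphic to $\operatorname{Spec}k[s]/(s^n)$. An
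irreducible variety with a morphism to an abelian variety $B$ {\em generates}
$B$ if its image lies in no translate of a proper abelian subvariety.

\begin{theorem}\label{main}
Let $X$ be the Kummer surface of the Jacobian of an ordinary curve of genus
two over $k$. Let $\gamma_1,\dots,\gamma_m$ be arcs on $X$, and let $n\geq1$.
Then there are a nonconstant morphism $f\colon\P^1\to X$ and points
$u_i\in\P^1(k[[s]])$ such that $f\circ u_i\equiv\gamma_i\pmod{s^n}$ for all
$i$. In particular, $X$ satisfies weak approximation over the function field
of every curve over $k$.
\end{theorem}

The last sentence follows from weak approximation on $\P^1$. We will obtain
$f$ from one fixed rational curve by applying, alternately, endomorphisms of
the Jacobian and an involution $\phi$ of $X$. As in \cite{BT1}, the
endomorphisms serve to move points, and we choose them so that they do not
change jets. The involution changes a jet in a way that depends on the point
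where it is applied, and these changes generate a group which is transitive on
smooth jets. Singular arcs are then reduced to smooth ones by division in an
elliptic fibration, the operation studied in \cite{BM}.

\subsection{The double plane}\label{plane}

Let $\Theta$ be the curve, $w_1,\dots,w_6\in\P^1$ its branch points, and $A$
its Jacobian. We recall some classical geometry. The surface $\Sym^2\Theta$ is
the blowup of $A$ at the origin. Its quotient by $-1$ is the double cover of
$\Sym^2\P^1=\P^2$ branched along the six lines $l_i=\{w_i+x\}$, and $X$ is the
minimal resolution of this cover. Let $L_i\subset X$ be the irreducible curve
mapping onto $l_i$. The sixteen exceptional curves of $X\to A/\pm1$ are the
curve $N_0$ over the origin and the curves $N_{ij}$ over $l_i\cap l_j$. Call
their union $\N$. Then $A^\circ=A\setminus A[2]$ is an \'etale double cover of
$X\setminus\N$.

The covering involution $\phi$ of $X$ over $\P^2$ exchanges $N_0$ with a
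smooth rational curve $R$, the image of the diagonal of $\Sym^2\Theta$. The
curve $R$ meets $\N$ only in the six points $N_0\cap L_i$. Its preimage
$C\subset A^\circ$ is irreducible and generates $A$.

The lines through $l_a\cap l_b$ define an elliptic fibration on $X$, with
sections $L_c$ for $c\ne a,b$. If $a,b,i,j$ are distinct, the fibre containing
$N_{ij}$ has type $I_2$, or type $I_4$ when the corresponding line passes
through a third point $l_c\cap l_d$. Translation by a point of $A[2]$ takes
$N_0$ to $N_{ij}$ and $L_i$ to $L_j$. Using this translation and $\phi$, we
see that
\begin{equation}\label{fibre}
\text{\em $R$ is the identity component of a fibre of type $I_\nu$,
with $\nu\in\{2,4\}$,}
\end{equation}
for some elliptic fibration of $X$ with a section.

\begin{lemma}\label{off}
Given $x_1,\dots,x_m\in X(k)$, there are a rational map
$h\colon X\dashrightarrow X$ and points $y_i\notin\N$ such that $h$ is defined
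and \'etale at $y_i$ and $h(y_i)=x_i$.
\end{lemma}

\begin{proof}
We first show that any one point $x\in\N$ is moved off $\N$ by an
automorphism. After a translation, $x\in N_0$. If $x\notin R$, then $\phi$
will do. Otherwise $x=N_0\cap L_i$. Choose distinct indices $j,a,b,c$ other
than $i$. Move $x$ to $N_{ij}\cap L_j$, and then translate by $L_c-L_j$ in the
fibration above. The resulting point of $L_c$ lies over $w_c+\sigma(w_c)$,
where $\sigma$ is the involution of $\P^1$ exchanging $w_a$ with $w_b$ and
$w_i$ with $w_j$. It lies on $\N$ only if $\sigma(w_c)$ is a branch point.

Suppose that this happens for all choices. Put $w_i=\infty$ and $w_j=0$, so
that $\sigma(x)=w_aw_b/x$. The set of the other four branch points is then
stable under multiplication by its ratios. It is therefore a coset of $\mu_4$,
and has sum zero. In a fixed affine coordinate this says that
$\sum_{l\ne i}w_l=5w_j$ for every $j\ne i$. Hence $p=5$ and $\Theta$ is
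$y^2=x^5-x$. This curve has Cartier matrix zero, so it is not ordinary.

Now suppose that $x_1\in\N$, and let $g$ be an automorphism with
$g(x_1)\notin\N$. For $e$ prime to $2p$, the map induced on $X$ by $[e]$ is
\'etale along $\N$ and fixes $\N$ pointwise. A given curve in $A$ contains
only $O(e^2)$ of the $e^4$ points of a coset of $A[e]$. So for large $e$,
each $x_i\notin\N$ has a preimage outside $\N\cup g^{-1}\N$. Pulling back by
$[e]\circ g^{-1}$ thus lowers the number of points on $\N$, and we conclude by
induction.
\end{proof}

\subsection{A group of jets}

Let $V\subset A^\circ\times A^\circ$ consist of the pairs $(a,b)$ whose images
in $X$ are exchanged by $\phi$. Both projections $V\to A$ are \'etale. The
double covers of $X$ branched along $\N$ and $\phi(\N)$ are different, so $V$
is irreducible. Since $V$ is stable under the change of sign of either
coordinate, it generates $A\times A$.

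As $A$ is ordinary, its formal group is $\hat{\mathbb G}_m^2$. Let $x_1,x_2$
be multiplicative coordinates on it. For a power $n$ of $p$, the kernel of the
$n$-th power Frobenius of $A$ is
\[Z=\mu_n^2=\operatorname{Spec}k[x_1,x_2]/(x_1^n-1,\,x_2^n-1).\]
It contains every curvilinear subscheme of length $n$ supported at the origin.
Let $\Gamma$ be the affine group scheme of automorphisms of the {\em scheme}
$Z$, and $\Gamma_0$ the stabilizer of the origin. We embed $Z$ in $\Gamma$ by
translations $z\mapsto\tau_z$, so that $\Gamma=Z\times\Gamma_0$ as a scheme.
There is a morphism $V\to\Gamma_0$ sending $v=(a,b)$ to the automorphism $g_v$
defined by
\[(a+z,\;b+g_v(z))\in V\qquad(z\in Z).\]
Thus $g_v$ is a jet of $\phi$, translated to the origin.

\begin{lemma}\label{key}
For every large enough power $n$ of $p$ there is a connected algebraic group
$G\subset\Gamma_0$ with the following properties.
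\begin{enumerate}
\item For all sufficiently divisible $J$, the products
$g_{v_J}\cdots g_{v_1}$ form a dense subset of $G$.
\item $G(k)$ is transitive on the curvilinear subschemes of length $n$
supported at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_j$ be the reduced closure of the image of the product map
$V^j\to\Gamma_0$. It is irreducible, and $G_iG_j\subset G_{i+j}$. Fix
$v\in V(k)$. Since $k=\overline{\F}_p$, the element $g=g_v$ has some finite
order $o$. The chain $G_o\subset G_{2o}\subset\cdots$ therefore stabilizes at
a closed submonoid $G=G_J$, which is necessarily a group. This proves (1).

If $(a,b)$ and $z$ are points of $V$ and $Z$ with values in any $k$-algebra,
then
\[g_{(a,b)}\,\tau_z=\tau_{z'}\,g_{(a+z,\,b+z')},\qquad z'=g_{(a,b)}(z).\]
As $V^j\times Z\to G_j\times Z$ is schematically dominant, it follows that
$G_jZ\subset ZG_j$ as schemes. Hence $ZG$ is a closed subgroup scheme of
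$\Gamma$, and it contains $g^{-1}Zg=g^{J-1}Zg$.

Let $\mathfrak h$ be the Lie algebra of $ZG$. It is a space of vector fields
on $Z$, closed under brackets and $p$-th powers. It contains the fields
$\partial_i=x_i\,\partial/\partial x_i$ and $\xi_i=g^*\partial_i$. Being
stable under conjugation by $Z=\mu_n^2$, it is graded by $(\Z/n)^2$, where
$x^e\partial_i$ has weight $e$. Call $e$ primitive if it is nonzero modulo
$p$.

We claim that for large $n$, two weights which are independent modulo $p$
occur among the components of $\xi_1$ and $\xi_2$. If not, some nonzero
$D\in\F_p\partial_1+\F_p\partial_2$ commutes with $\xi_1$ and $\xi_2$ for
infinitely many $n$, and hence on the whole formal group. Now $D$ and the
$\xi_i$ are the germs at $v$ of vector fields on $V$, pulled back from
invariant fields on the first and second factor respectively. Write
$D=h_1\xi_1+h_2\xi_2$, where the $h_j$ are functions on $V$. The $\xi_i$
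commute with each other and with $D$, so $\xi_i(h_j)=0$. From $D^p=D$ and
$\xi_j^p=\xi_j$ we get $h_j^p=h_j$, so $h_j$ is constant. But $h_j$ changes
sign under $(a,b)\mapsto(a,-b)$. Thus $D=0$, a contradiction.

The involution $\phi$ preserves the $2$-form of $X$ up to sign, so the $\xi_i$
preserve $dx_1\wedge dx_2/x_1x_2$. Their components of primitive weight $e$
are therefore multiples of $H_e=x^e(e_1\partial_2-e_2\partial_1)$. By the
claim, $\mathfrak h$ contains $H_e$ and $H_f$ for some basis $e,f$ of
$(\Z/n)^2$. Since
\[[H_e,H_f]=(e_1f_2-e_2f_1)H_{e+f},\]
the set of such bases is stable under $(e,f)\mapsto(e+f,f)$ and
$(e,f)\mapsto(e,e+f)$. These moves generate the finite group $\SL_2(\Z/n)$, so
$H_e\in\mathfrak h$ for every primitive $e$. In particular,
$x_1^i\partial_2\in\mathfrak h$ when $p\nmid i$. Moreover
\[(x_1^i\partial_2)^p=x_1^{pi}\partial_2.\]
Hence $\mathfrak h$ contains $u(x_1)\partial_2$, and likewise
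$u(x_2)\partial_1$, for every polynomial $u$. When $u(1)=0$ these fields lie
in the Lie algebra of $G$, since $G$ is the stabilizer of the origin in $ZG$.

The linear parts of elements of $G$ have determinant $\pm1$, and so, by
connectedness, determinant $1$. Taking $u(x)=x-1$ shows that $G\to\SL_2$ is
surjective on Lie algebras. Thus $G$ is transitive on tangent directions, and
the kernel $U$ of $G\to\SL_2$ is smooth. It is also unipotent. The curvilinear
subschemes of length $n$ tangent to $x_2=1$ form an affine space: they are the
graphs $x_2=1+u(x_1)$ with $(x_1-1)^2\mid u$. For such $u$, the field
$u(x_1)\partial_2$ lies in the Lie algebra of $U$, so the $U$-orbit of $x_2=1$
is open. Orbits of a unipotent group on an affine variety are closed, and (2)
follows.
\end{proof}

\subsection{Choosing the points}

We want the points of $V$ that occur in a product $g_{v_J}\cdots g_{v_1}$ to
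be linked by endomorphisms of $A$. The next lemma shows that prescribing the
product imposes no linear relation on them.

\begin{lemma}\label{blocks}
Let $G$ be a connected affine algebraic group. For $i=1,2,3$, let $V_i$ be an
irreducible variety which generates an abelian variety $B_i$, and let
$f_i\colon V_i\to G$ be dominant. Then the locus $f_3f_2f_1=1$ in
$V_1\times V_2\times V_3$ contains an irreducible variety $W$ that generates
$B_1\times B_2\times B_3$.
\end{lemma}

\begin{proof}
The locus is a fibre product of $V_1\times V_2$ and $V_3$ over $G$. By generic
flatness, it has a component $W$ which dominates both factors and has
dimension $\sum\dim V_i-\dim G$. Let $\beta_i\colon V_i\to B$ be induced by
morphisms from $B_i$ to an abelian variety $B$, and suppose that
$\beta_1+\beta_2+\beta_3=0$ on $W$. We must show that each $\beta_i$ is
constant.

Let $Y_i$ be the closure of the image of $(f_i,\beta_i)$ in the group
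$G\times B$. Then $\dim Y_i\geq\dim G$ and $Y_2Y_1\subset Y_3^{-1}$. The
variety $W$ lies in the fibre product of $V_1\times V_2$ and $V_3$ over $Y_3$,
and dominates $Y_3$. Hence $\dim W\leq\sum\dim V_i-\dim Y_3$, so
$\dim Y_3=\dim G$. It follows that all three $Y_i$ have this dimension, and
that $yY_1=Y_3^{-1}$ for every $y\in Y_2$. Thus $Y_2$ lies in a coset of the
reduced connected stabilizer $H$ of $Y_1$. By dimension, all three $Y_i$ are
translates of $H$. Then $H\to G$ has finite kernel, so $H$ is affine and has
trivial image in $B$.
\end{proof}

The following lemma is in the spirit of \cite{BT2} and \cite{Po}; a related
count appears in \cite{KNS}.

\begin{lemma}\label{sieve}
Suppose that $W$ generates $A^d$. Let $P\in A^d(k)$, and let $N\geq1$. Then
some point of $W$ has image $P+(T_1,\dots,T_d)$, where the $T_j$ all generate
the same $\End(A)$-submodule $M$ of $A(k)$, and $\#M$ is prime to $N$.
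\end{lemma}

\begin{proof}
A nonconstant morphism from a projective variety does not contract a curve cut
out by ample divisors. So we may assume that $W$ is a curve. Let $D$ be its
smooth projective model. The Jacobian of $D$ surjects onto $A^d$, so the image
of $\pi_1(D)$ in $\pi_1(A^d)$ is open. Thus $D\to A^d$ factors as
$\beta\circ\alpha$, where $\beta\colon B\to A^d$ is an \'etale isogeny and
$\alpha\colon D\to B$ is surjective on fundamental groups. Choose $P'$ with
$\beta(P')=P$, and a field $\F_q$ over which these data and all endomorphisms
of $A$ are defined. Let $\pi$ be the Frobenius of $A$ over $\F_q$, and let
$\Sigma$ be the set of primes dividing $pN\deg\beta$ or the discriminant of
$\Z[\pi]$.

Let $r$ be a large prime, and $M$ the prime-to-$\Sigma$ part of
$A(\F_{q^r})$. The group $B(\F_{q^r})$ has the same $\Sigma$-primary part as
$B(\F_q)$, because Galois acts on the $\Sigma$-primary torsion through a
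profinite group whose order involves only finitely many primes. So $\beta$
identifies $M^d$ with a subgroup of bounded index in $B(\F_{q^r})$.

For $\ell\notin\Sigma$, Tate's theorem on endomorphisms shows that $A[\ell]$
is a direct sum of at most four simple $\End(A)$-modules, no two isomorphic.
The module $M/\ell M$ is a quotient of $A[\ell]$. Let $\omega$ be the number
of primes dividing $\#M$, so that $2^\omega=q^{o(r)}$. Then $M$ surjects onto
a product of at most $4\omega$ simple modules, and an element generates $M$
exactly when its image in each of them is nonzero.

Let $\Omega\subset B(\F_{q^r})$ be the set of points $P'+(T_1,\dots,T_d)$ in
which every $T_j$ generates $M$. By the above, $\Omega$ has density
$q^{-o(r)}$, and its characteristic function is a signed sum of $q^{o(r)}$
characteristic functions of cosets of subgroups. The absolute values of its
Fourier coefficients therefore sum to at most $q^{o(r)}$.

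By Lang's isogeny and the choice of $\alpha$, each nontrivial character $\chi$
of $B(\F_{q^r})$ gives a geometrically nontrivial unramified character on $D$.
Weil's theorem bounds $\sum_{x\in D(\F_{q^r})}\chi(\alpha(x))$ by
$2g(D)q^{r/2}$. So at least $q^{r-o(r)}-q^{r/2+o(r)}$ points of $D$ map into
$\Omega$. For large $r$, one of them lies over $W$.
\end{proof}

\begin{lemma}\label{transport}
Let $\Lambda_1,\dots,\Lambda_m$ be curvilinear subschemes of $X\setminus\N$ of
length $n$. Then there are a rational map $h\colon X\dashrightarrow X$ and
points $c_i\in R$, outside any given finite set, such that $h$ is defined and
\'etale at $c_i$ and maps the subscheme of length $n$ of $R$ at $c_i$ onto
$\Lambda_i$.
\end{lemma}

\begin{proof}
By lengthening the $\Lambda_i$, we may assume that $n$, $G$ and $J$ are as in
Lemma~\ref{key}. Remove from $C$ the points over the given finite set. For
$c\in C$, let $c+\lambda_c$ be the subscheme of length $n$ of $C$ at $c$.

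Fix $i$, and lift $\Lambda_i$ to a subscheme $P_i+\lambda$ of $A^\circ$, with
$\lambda$ supported at the origin. By transitivity, there are an irreducible
curve $C'$ dominating $C$ and a morphism $u\colon C'\to G$ such that
$u(c')\lambda=\lambda_c$ when $c'$ lies over $c$. Apply Lemma~\ref{blocks}
with $V_1=C'\times V^J$ and $V_2=V_3=V^J$. We find an irreducible variety of
solutions of
\[g_{v_{3J}}\cdots g_{v_1}\,u(c')=1\]
which generates $A^{1+6J}$. Write $v_j=(a_j,b_j)$ and $b_0=c$. By
Lemma~\ref{sieve}, there is a solution for which the points
\[b_0,\ a_1,\ b_1,\ \dots,\ a_{3J},\ b_{3J}-P_i\]
all generate the same finite $\End(A)$-module $M_i$. Doing this for each $i$
in turn, we arrange that the orders of the $M_i$ are prime to each other, to
$p$, and to the orders of $P_1,\dots,P_m$.

By the Chinese Remainder Theorem, there are endomorphisms
$\psi_0,\dots,\psi_{3J}$, congruent to $1$ modulo $n$ and independent of $i$,
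such that for every $i$
\[\psi_j(b_j)=a_{j+1}\quad(j<3J),\qquad\psi_{3J}(b_{3J})=P_i.\]
Each $\psi_j$ is an \'etale isogeny, and is the identity on $Z\subset A[n]$.
Since $g_{v_{3J}}\cdots g_{v_1}\lambda_c=\lambda$, the map
$h=\psi_{3J}\circ\phi\circ\cdots\circ\psi_1\circ\phi\circ\psi_0$ has the
required property at the image $c_i$ of $b_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}

Let $S\subset X(k[[s]])^m$ be the closure of the set of tuples
$(f\circ u_i)$. If $(\delta_i)\in S$, and a rational map
$h\colon X\dashrightarrow X$ is defined and \'etale at the generic point of
each $\delta_i$, then $(h\circ\delta_i)\in S$. Since $S$ is closed, we are
free to perturb the $\gamma_i$ to arbitrarily high order. We assume that they
are nonconstant, and prove that $(\gamma_i)\in S$ by induction on the sum of
their multiplicities $a_i$. An arc lifts through an \'etale map with the same
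multiplicity, so by Lemma~\ref{off} we may assume that no centre lies on $\N$.

If every $a_i$ is $1$, then $\gamma_i$ modulo $s^n$ is an isomorphism onto a
curvilinear subscheme. Lemma~\ref{transport} gives the result, with $f=h|_R$.

Suppose that $a_i>1$. Take local coordinates $x,y$ at the centre of
$\gamma_i$, with $x$ of order $a_i$. As long as the order of $y$ is a multiple
of $a_i$, we can raise it by subtracting a monomial in $x$. If this never
stops, we perturb the arc. So we may assume that $y$ has finite order $b$,
with $a_i\nmid b$. One of $a_i$ and $b$ has $p$-part dividing $\gcd(a_i,b)$.
We conclude that some local coordinate $y_i$ has an order $r_i$ whose $p$-part
$d_i$ satisfies
\[d_i<a_i\leq r_i.\]
For the indices with $a_i=1$, choose a coordinate $y_i$ of order $r_i=1$.

Apply Lemma~\ref{transport} to subschemes of the curves $y_i=0$, of a length
greater than all the $r_i$. We get $\gamma_i=h\circ\delta_i$, where $\delta_i$
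is centred on $R$ at a smooth point of the fibre \eqref{fibre}, and a local
equation of $R$ has order $r_i$ on $\delta_i$.

Along this fibre, the fibration is formally the Tate curve
$\mathbb G_m/t^{\nu\Z}$, for a suitable parameter $t$ on the base. The arc
$\delta_i$ is given by a series $t_i\in k[[s]]$ of order $r_i$ and a unit
$z_i\in k[[s]]^*$. For $a_i>1$ put $e_i=\nu r_i/d_i$, which is prime to $p$,
and let $e$ be the product of these integers. Define an arc $\delta_i'$ over
$t_i$ by the element
\[z_i'=z_i^{1/e}\,(t_i^\nu)^{1/e_i}\quad\text{if }a_i>1,\qquad
z_i'=z_i^{1/e}\quad\text{if }a_i=1.\]
These roots exist in $k((s))$, and multiplication by $e$ in the fibration
takes $\delta_i'$ to $\delta_i$.

If $a_i=1$, then $\delta_i'$ still has multiplicity one. If $a_i>1$, then
$z_i'$ has order $d_i$, and $0<d_i<r_i$. So $\delta_i'$ is centred at the node
of the fibre where $z$ and $t/z$ are local coordinates, and its multiplicity
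is at most $d_i<a_i$. By induction $(\delta_i')\in S$, and hence
$(\gamma_i)\in S$. \qed

\begin{remark}
The word ``ordinary'' cannot be omitted, because of the differential
obstruction used in \cite{Va}. Suppose that $A\cong E^2$ with $E$
supersingular. The invariant differential of $E$ is $dg$ for an odd rational
function $g$, which is locally a regular function plus a $p$-th power. So the
even form $g_1\,dg_2$ on $A$ is locally a regular form plus an exact one. Pull
it back to the double cover of a rational curve on $X$. Its image under the
Cartier operator is regular and invariant under the hyperelliptic involution,
and so vanishes. Thus no rational curve closely follows an arc along which
$g_1-g_1(0)=s^{p-1}$ and $g_2-g_2(0)=s$.
\end{remark}

\section{Points over number fields}\label{numberfields}

We will use the regeneration theorem of Chen, Gounelas and Liedtke
\cite[Theorem~B]{CGL}, in the following case. Consider a smooth projective
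family of K3 surfaces over a discrete valuation ring with algebraically closed
residue field, and assume that the special fibre is not uniruled. Then every
rational curve in the special fibre is contained in the specialization of a
rational curve on the geometric generic fibre.

\begin{theorem}\label{padic}
Let $p$ be odd, let $A$ be an abelian surface with good ordinary reduction
over a finite extension $K$ of $\Q_p$, and let $X$ be its Kummer surface. For
any nonempty open subsets $U_1,\dots,U_m$ of $X(\C_p)$, there is an
irreducible rational curve on $X_{\C_p}$ that meets all of them. In
particular, the rational curves are dense in $X(\C_p)$.
\end{theorem}

\begin{proof}
We may enlarge $K$ and replace $A$ by an isogenous surface, so we assume that
$A$ is principally polarized. Suppose that its reduction is a polarized
product $E_1\times E_2$. At most three of the six isomorphisms
$E_1[2]\to E_2[2]$ come from isomorphisms of curves. The quotient by the graph
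of any other is a Jacobian \cite[Proposition~3]{HLP}, and this graph lifts to
$A[2]$. So we may assume that $A$ is the Jacobian of a curve with good
reduction. Then $X$, $\phi$ and $V$ are defined over $\O_K$. We mark geometric
special fibres with a subscript $0$. Let $\varpi$ be a uniformizer of $K$, and
$\O$ the ring of integers of $\C_p$.

Call a curve on $A$ or $A_0$ hyperelliptic if it is the preimage of a rational
curve in the quotient by $\pm1$. Let $S\subset A(\C_p)^m$ be the closure of
the set of tuples that lie on a common hyperelliptic curve. It is stable under
multiplication by nonzero integers. Also, if $(a_i,b_i)\in V$ for all $i$ and
$(b_i)\in S$, then $(a_i)\in S$. It suffices to show that $S$ contains every
$P=(P_i)\in A(\overline K)^m$.

\smallskip
{\em First reduction.} Let $N$ be the order of the reduction $\overline P$. By
Lemma~\ref{sieve}, $V_0$ contains points $(\overline P_i+T_i,T_i')$ with $T_i$
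and $T_i'$ of order prime to $pN$. Lift $T_i$ to a torsion point of the same
order. Hensel's Lemma gives points $(P_i+T_i,b_i)\in V$ with $b_i$ reducing to
$T_i'$. Now $P$ is a limit of multiples $e\cdot(P_i+T_i)_i$, where $e$ kills
the $T_i$ and $e\equiv1\pmod{p^jN}$. So it is enough to treat $(b_i)$, and we
may assume that $\overline P$ has order prime to $p$.

\smallskip
{\em Second reduction.} It is enough to show that each such $P$ is congruent
modulo $\varpi$ to a point of $S$. Indeed, the formal group is divisible, so
$P=p^jP'$ for a point $P'$ of the same kind. If $Q\in S$ and
$Q\equiv P'\pmod\varpi$, then $p^jQ-P$ lies in $p^j\hat A(\varpi\O)^m$, and
these groups shrink to zero as $j\to\infty$.

\smallskip
{\em Passage to characteristic $p$.} Let $L$ be a finite extension of $K$ over
which $P$ is defined, with uniformizer $s_0$. The ring $\O/\varpi$ is a
$k$-algebra, over which $A$ becomes the constant surface $A_0$. The subring
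$\O_L/\varpi$ is a truncated polynomial ring in $s_0$. Hence
$P_i\equiv\gamma_i(s_0)\pmod\varpi$ for some nonconstant arcs $\gamma_i$ on
$A_0$. We apply Theorem~\ref{main} to their images in $X_0$. The map
$A_0^\circ\to X_0$ is \'etale at their generic points, so after changing the
$\gamma_i$ to high order we may assume that they all lie on one hyperelliptic
curve $D_0$. The surface $X_0$ is ordinary, hence not uniruled. By
regeneration, $D_0$ is contained in the reduction of a hyperelliptic curve $D$
on $A$.

There is a constant $\rho<1$ with the following property: if $Q\in A(\O)$
reduces to some $\overline P_i$, and lies on $D_0$ modulo $\varpi$, then $Q$
is within distance $\rho$ of $D$. To see this, take a local equation of the
closure of $D$ at $\overline P_i$, over a discretely valued extension of $K$
with uniformizer $\varpi'$. In suitable coordinates it is a Weierstrass
polynomial, of degree $w$ say. Its value at $Q$ is divisible by $\varpi'$, so
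it has a zero within $|\varpi'|^{1/w}$ of $Q$.

The constant $\rho$ may be very close to $1$. We improve the approximation by
Frobenius, much as one does in tilting. Let $\F_q$ be a field of definition of
$A_0$, $D_0$ and $\overline P$, containing the residue field of $K$. Let $\pi$
be the corresponding Frobenius endomorphism, and put $\pi'=q/\pi$. Since $A_0$
is ordinary, $\pi'$ is an \'etale isogeny of $p$-power degree. It therefore
permutes the finitely many points of $A_0(\O_L/\varpi)$ whose reduction has
order prime to $p$. Let $j$ be a large integer such that $(\pi')^j$ fixes them
all.

Take $q^j$-th roots of $s_0$ and of the coefficients of $\gamma_i$. This gives
a point of $D_0(\O/\varpi)$, reducing to $\overline P_i$, whose image under
$\pi^j$ is $\gamma_i(s_0)$. Its image under $q^j=(\pi')^j\pi^j$ is then also
$\gamma_i(s_0)$. Lift it to $Q_i\in A(\O)$, and choose $Q_i'\in D$ within
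$\rho$ of $Q_i$. As $\rho$ does not depend on $j$, for large $j$ we have
\[q^jQ_i'\equiv q^jQ_i\equiv P_i\pmod\varpi.\]
Since $(q^jQ_i')\in S$, the proof is complete.
\end{proof}

\begin{corollary}
Let $X$ be a K3 surface over a number field which is geometrically a Kummer
surface, or has geometric Picard number at least $19$. After a finite
extension of the field, there is a set of places $v$ of density one at which
every algebraic point of $X$ is a $v$-adic limit of points on rational curves.
\end{corollary}

\begin{proof}
A K3 surface of Picard number at least $19$ has a Shioda--Inose structure
\cite{Mo}, and so is rationally dominated by a Kummer surface \cite{Ma}.
Density of rational curves passes to the image of a dominant rational map of
surfaces. Finally, over a suitable finite extension, an abelian surface has
ordinary reduction at a set of places of density one \cite{Og}.
\end{proof}

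Theorem~\ref{padic} concerns one place of $\overline\Q$. Our last theorem
imposes conditions at all the places above several primes.

\begin{theorem}\label{congruence}
Let $\Theta$ be a curve of genus two over a number field $F$, with rational
Weierstrass points, and let $X$ be the Kummer surface of its Jacobian $A$. Let
$\mathfrak n$ be a nonzero ideal of $F$. Assume that each prime dividing
$\mathfrak n$ is odd, that $\Theta$ has good ordinary reduction there, and
that the reduction of $A$ is not geometrically isogenous to the square of an
elliptic curve. Then every $P\in X(\overline F)$ is congruent modulo
$\mathfrak n$ to an algebraic point of a rational curve defined over $F$.
\end{theorem}

If $\End(A_{\overline F})=\Z$, the primes allowed here have density one
\cite{Ch}, \cite{Sa}.

\begin{proof}
Let $v_1,\dots,v_m$ be the places of $F(P)$ dividing $\mathfrak n$. It is
enough to find a nonconstant $f\colon\P^1\to X$ over $F$, and points $x_i$
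algebraic over $F(P)_{v_i}$, with $f(x_i)\equiv P$ modulo $\mathfrak n$ at
$v_i$. We then take the point $f(x)$, where $x$ is a root of a monic
polynomial over $F(P)$ that is close at each $v_i$ to a power of the minimal
polynomial of $x_i$.

To find $f$, we repeat the proofs of Theorems~\ref{main} and \ref{padic}, with
the $i$-th arc on the reduction of $X$ at $v_i$. In section~\ref{end}, we now
let $S$ be the closure of the set of tuples of arcs that lie on the reductions
of a single curve $f(\P^1)$, with $f$ defined over $F$. Three changes are
needed.

\smallskip
{\em (a) The endomorphisms $\psi_j$ can be taken to be integers.} The
hypothesis implies that the four eigenvalues $\alpha_1,\dots,\alpha_4$ of
$\pi$ in Lemma~\ref{sieve} are pairwise multiplicatively independent. By a
theorem of Corvaja and Zannier \cite{CZ}, the ideal
$(\alpha_j^r-1,\alpha_l^r-1)$ then has norm $q^{o(r)}$ for $j\neq l$. For
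$\ell\notin\Sigma$, the elementary divisors of the $\ell$-part of $M$ have the
same valuations as the numbers $\alpha_j^r-1$. So $M$ has a cyclic subgroup of
index $q^{o(r)}$. The count in that lemma applies unchanged to the generators
of this subgroup, and shows that the $T_j$ can be made to generate the same
cyclic group. In Lemma~\ref{transport} we may therefore use integers $\psi_j$.
We choose them congruent to $1$ modulo a large power of every residue
characteristic, and use one value of $J$ for all $i$. In Lemma~\ref{off} we
take $e$ prime to every residue characteristic.

Each map used in section~\ref{maintheorem} is now built from $\phi$,
translations by $A[2]$, multiplications on $A$, and the translations and
multiplications in the fibrations of section~\ref{plane}. All of these are
defined over $F$, as is $R\cong\P^1$. The maps of Lemma~\ref{transport} are
regular on the integral model at the points $c_i$, which starts the induction.
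The other maps are regular, and commute with reduction, on a dense open subset
of each special fibre. That suffices for the inductive step, since the arcs
may be perturbed.

\smallskip
{\em (b) The integer $e$ of section~\ref{end} may be divisible by another
residue characteristic.} We lower the multiplicities in one characteristic $p$
at a time. For an arc in characteristic $p'\neq p$, choose the coordinate
$y_i$ to have finite order greater than $a_i$. Then $z_i-z_i(0)$ has order
$a_i$. Put $z_i'=z_i^{1/e}$. This may require us to replace $s$ by a
$p'$-power root of $s$. In the new parameter $z_i'-z_i'(0)$ again has order
$a_i$, so the multiplicity does not increase. The induction therefore goes
through if we allow purely inseparable changes of parameter. These are
harmless in the proof of Theorem~\ref{padic}, where we simply substitute a
root of $s_0$.

\smallskip
{\em (c) The multipliers in the proof of Theorem~\ref{padic} must serve all
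places.} In the two reductions, replace $p$ by the product $p^*$ of the
residue characteristics. In the last step, choose one sufficiently large field
$\F_{q_p}$ in each characteristic $p$, and put $q=\prod q_p$. If $\pi$ is the
Frobenius over $\F_{q_p}$ at a place above $p$, then $q/\pi$ is \'etale, of
degree dividing a power of $p^*$, which is all that was used. Regeneration is
not needed, since (a) provides the curve $D$ over $F$.
\end{proof}

\section{An explicit example}\label{example}

The complement of a smooth anticanonical curve in a rational surface is the
open analogue of a K3 surface, and affine lines play the part of rational
curves on it. We show that here Conjecture~\ref{bogomolov} and
Theorem~\ref{congruence} both fail.

Let $Y$ be the cubic surface $x^3+y^3+z^3=w^3$, let $E$ be the curve $w=0$,
and let
\[P=(3:10:18:19)\in Y\setminus E.\]
We claim that no nonconstant morphism $\mathbb A^1\to Y\setminus E$ over
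$\overline\Q$ passes through $P$, or through any point congruent to $P$ modulo
$19$.

Suppose otherwise, and let $D$ be the closure of the image. It meets $E$ in a
single point $e$. The Picard group of $Y$ is generated by the $27$ lines, each
of which meets $E$ in a flex. So $e$ is a torsion point, with a rational flex
as origin. At any place above $19$, the reduction of $D$ is a union of
rational curves. It therefore does not contain the reduction of $E$, and meets
it only in the reduction of $e$. But it passes through
$\overline P=(3:10:18:0)$. Thus every Galois conjugate of $e$ reduces to
$\overline P$.

The order of $E(\F_{19})$ is a multiple of $9$ and is at most $28$, so it is
prime to $19$. Hence every conjugate of the prime-to-$19$ part $e'$ of $e$
also reduces to $\overline P$. Reduction is injective on torsion of order
prime to $19$, so $e'\in E(\Q)$. By Euler's theorem on the Fermat cubic, one
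of the coordinates $x,y,z$ of $e'$ is zero. This is not true of $\overline P$,
and the claim follows.

The argument depends on an affine line having only one point at infinity.
Theorem~\ref{congruence} shows that on a Kummer surface there is no substitute
for it at the primes considered there.

\end{document}
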